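\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\I{\mathcal I}
\def\D{\mathbf D}
\numberwithin{equation}{section}

\begin{document}

\title{Sub-additive ergodic theorems for arbitrary countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every countably infinite group has a sequence of finite sets along which Kingman's sub-additive ergodic theorem holds for all actions and all invariant sub-additive families. If the group is amenable, the sequence can be taken to be right F\o lner, and there is also a left F\o lner sequence along which the theorem holds in density, with a canonical limit. No tiling or doubling assumption is made.
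\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's theorem of 1931 describes the growth of sums along an orbit. Many quantities in probability and dynamics, such as passage times and logarithms of norms of matrix products, are only sub-additive. Kingman showed in 1968 that this is enough \cite{Ki}; see \cite{Kr} for the theory that grew from his result.

\begin{thm}[Kingman]
Let $\vartheta$ preserve a probability measure, and let $f_n$ be integrable functions with $f_{n+m}\le f_n+f_m\circ\vartheta^n$. Then $f_n/n$ converges almost everywhere to an invariant function with values in $[-\infty,\infty)$.
\end{thm}

For an action of a countable group $G$, the sequence $f_n$ is replaced by a family $\D=\{d_F\}$ of integrable functions, indexed by the non-empty finite subsets of $G$, such that
\begin{equation}\label{sub}
d_{Fg}(y)=d_F(gy),\qquad d_{E\cup F}\le d_E+d_F\quad\text{if }E\cap F=\emptyset .
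\end{equation}
One looks for finite sets $F_n$, depending only on $G$, such that $d_{F_n}/|F_n|$ always converges almost everywhere.

Akcoglu and Krengel \cite{AK} treated $\Z^d$. Dooley, Golodets and Zhang \cite{DGZ} raised the problem for amenable groups, where Lindenstrauss \cite{L} had settled the additive case. They proved convergence for F\o lner sequences of self-similar tiles satisfying Tempelman's doubling condition and a further nesting condition. For more general amenable groups they identified the limit superior under extra assumptions on $\D$. Convergence under approximate forms of additivity is studied in \cite{BI,P}.

The difficulty is that \eqref{sub} compares a set only with sets that fit inside it disjointly. Ornstein--Weiss quasi-tilings use several shapes, and it is open whether every amenable group has a F\o lner sequence of tiles \cite{OW,W,CMR}. Without amenability, the usual proof of the maximal inequality by transference is not available either.

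In this paper we remove the hypotheses on the group. For all families satisfying \eqref{sub} we prove the following.
\begin{enumerate}
\item On \emph{every countably infinite group}, Kingman's theorem and the maximal inequality for sup-additive families hold along an increasing sequence of finite sets exhausting the group (Theorem \ref{all}).
\item On \emph{every countably infinite amenable group}, they hold along a right F\o lner sequence (Theorem \ref{right}).
\item On every such amenable group there is a left F\o lner sequence along which, at almost every point, convergence holds outside a set of indices of density zero. The limit is an infimum over invariant random tilings (Theorem \ref{left}).
\end{enumerate}

The sequences in (1) and (2) grow very fast, and the limit may depend on the sequence. We do not solve the tiling problem, and we do not know whether the exceptional indices in (3) can always be removed. Proposition \ref{obst} shows that removing them requires F\o lner sets whose packing densities are bounded below, which is a weak form of that problem.

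Our substitute for amenability is almost invariance in operator norm. On $\Z$ this is the condition of asymptotically trivial transforms, under which LaVictoire \cite{LaV} found subsequences of weighted averages converging almost everywhere for $L^1$ functions. We combine it with the backward recursion of optimal stopping \cite{S}. That recursion involves only bounded functions, so $L^2$ estimates suffice to treat integrable sup-additive families. Result (3) is close in spirit to the theorems of Nevo and Pogorzelski \cite{NP} along hyperfinite exhaustions, where the sets vary with an auxiliary random point; our sets are fixed in advance.

Section \ref{preli} fixes notation, and Section \ref{prepa} contains the maximal inequality and a convergence criterion. Section \ref{super} deals with left F\o lner sequences. The main results are proved in Section \ref{techn}, and Section \ref{appli} gives applications.

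\section{Preliminaries}\label{preli}

Throughout, $G=\{g_1,g_2,\dots\}$ is a countably infinite group with unit $e$, and $\mathcal F_G$ is the set of its non-empty finite subsets. A sequence $(F_n)$ in $\mathcal F_G$ is \emph{left F\o lner} if $|gF_n\Delta F_n|/|F_n|\to0$ for all $g$. It is \emph{right F\o lner} if $(F_n^{-1})$ is left F\o lner. A \emph{tile} of a group is a finite set $T$ such that some right translates $Tc$ partition the group.

An \emph{MDS} is a measure preserving action of $G$ on a Lebesgue probability space $(Y,\mathcal D,\nu)$. Its $\sigma$-algebra of invariant sets is $\I$. Relations between functions are understood almost everywhere. All families $\D=\{d_F:F\in\mathcal F_G\}\subseteq L^1(\nu)$ are assumed invariant, that is, $d_{Fg}(y)=d_F(gy)$. The family is \emph{sub-additive} if \eqref{sub} holds, and \emph{sup-additive} if $-\D$ is sub-additive.

We call $(F_n)$ a \emph{Kingman sequence} if the following holds for every MDS and every sub-additive family. The functions $d_{F_n}/|F_n|$ converge almost everywhere to an invariant function $d$ with values in $[-\infty,\infty)$; their integrals converge to $\int d\,d\nu$; and the convergence holds in $L^1$ when this integral is finite.

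As in \cite{Kr,DGZ}, a sub-additive family can be written as
\begin{equation}\label{red}
d_F(y)=\sum_{g\in F}d_{\{e\}}^+(gy)-\sum_{g\in F}d_{\{e\}}^-(gy)-p_F(y),
\end{equation}
where $\{p_F\}$ is non-negative and sup-additive. The two sums are also non-negative sup-additive families, so it is enough to study families of this kind. Such families are monotone in $F$.

Put $U_gf(y)=f(gy)$. All measures on $G$ will be finitely supported probability measures, and $u_F$ is the uniform measure on $F$. Set
\[
A_\alpha=\sum_g\alpha(g)U_g,\qquad A_F=A_{u_F},\qquad\text{so that}\quad A_{\alpha*\beta}=A_\beta A_\alpha .
\]
Both $A_\alpha$ and its adjoint are positive, fix constants and preserve integrals. Also $\E(A_\alpha f|\I)=\E(f|\I)$. Operator norms are taken on $L^2(\nu)$.

We say that $\alpha$ is \emph{spectrally $(K,\epsilon)$-invariant} if, in every MDS,
\[
\|A_\alpha(U_g-I)\|\le\epsilon\qquad(g\in K).
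\]
This holds if $\|\delta_g*\alpha-\alpha\|_{\ell^1}\le\epsilon$ for $g\in K$. If it holds for $\alpha$, then it holds for every $\alpha*\beta$.

Fix $\epsilon_n=2^{-n-1}$ and $\eta_n=2^{-n-2}$. A sequence of measures $(\alpha_n)$ is \emph{admissible} if each $\alpha_n$ is spectrally $(K_n,\epsilon_n)$-invariant, where
\[
K_n=\{g_1,\dots,g_n\}\cup\bigcup_{m<n}\operatorname{supp}(\alpha_m*\cdots*\alpha_{n-1}).
\]
The set $K_n$ depends only on the earlier terms, so admissible sequences can be built by induction. We write $A_n=A_{\alpha_n}$, $B_{m,n}=A_{n-1}\cdots A_m$ and $B_{m,m}=I$. Since $B_{m,n}$ is an average of operators $U_g$ with $g\in K_n$ when $m<n$, we have
\begin{equation}\label{absorb}
\|A_nB_{m,n}-A_n\|\le\epsilon_n\qquad(m\le n).
\end{equation}

We shall also use von Neumann's decomposition: the bounded invariant functions and the functions $U_gu-u$, with $u$ bounded, span a dense subspace of $L^1(\nu)$.

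\section{Preparations}\label{prepa}

In this section $(\alpha_n)$ is an admissible sequence. We begin with the maximal inequality.

\begin{lem}\label{max}
Let $h_n$, $n\ge M$, be non-negative integrable functions with $h_{n+1}\ge A_nh_n$. Then for all $\lambda>0$,
\[
\nu\Big\{\sup_{n\ge M}h_n>\lambda\Big\}\le\frac3\lambda\,\sup_{n\ge M}\int h_n\,d\nu .
\]
\end{lem}

\begin{proof}
Fix $N\ge M$, and put $E_n=\{h_n>\lambda\}$ and $E=\bigcup_{n=M}^NE_n$. Starting from $v_N=0$, define by downward induction
\[
w_n=\max\{1_{E_n},v_n\},\qquad r_n=w_n-v_n,\qquad v_{n-1}=A_{n-1}^*w_n .
\]
These functions take values in $[0,1]$. We have $w_n=1$ on $E_n$ and $r_n=0$ off $E_n$. Since $\int v_{n-1}=\int w_n$, the number $m=\int w_M$ satisfies
\[
m=\sum_{n=M}^N\int r_n,\qquad \int w_n\le m\quad(M\le n\le N).
\]

For $M\le n<N$,
\[
\int h_{n+1}(1-w_{n+1})\ge\int h_n(1-v_n)=\int h_n(1-w_n)+\int h_nr_n .
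\]
Adding these inequalities and using $w_N=r_N$ gives
\begin{equation}\label{mass}
\lambda m\le\sum_{n=M}^N\int h_nr_n\le\int h_N .
\end{equation}

It remains to bound $\nu(E)$ in terms of $m$. Iterating $w_j\ge A_j^*w_{j+1}$ gives $w_M\ge B_{M,n}^*w_n\ge B_{M,n}^*v_n$. Put $\xi_n=v_n-B_{M,n}^*v_n$. Then $\xi_N=0$, and $\xi_n=(A_n-A_nB_{M,n})^*w_{n+1}$ for $n<N$. By \eqref{absorb},
\[
\int\xi_n^2\le\epsilon_n^2\int w_{n+1}^2\le\epsilon_n^2m .
\]
On $E_n$ we have
\[
1=r_n+v_n\le r_n+w_M+|\xi_n|\le r_n+w_M+\tfrac14+\xi_n^2 .
\]
Hence $\frac34 1_E\le w_M+\sum_nr_n+\sum_n\xi_n^2$. As $\sum_n\epsilon_n^2=\frac1{12}$, integration gives $\nu(E)\le\frac43(2+\frac1{12})m\le3m$. Apply \eqref{mass} and let $N\to\infty$.
\end{proof}

\begin{thm}\label{conv}
Let $f_n$ be non-negative integrable functions with
\[
f_{n+1}\ge(1-\eta_n)A_nf_n .
\]
Then $f=\lim_n\E(f_n|\I)$ exists in $[0,\infty]$, and $f_n\to f$ almost everywhere. Moreover $\int f_n\to\int f$, the convergence holds in $L^1$ if $\int f<\infty$, and
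\[
\nu\{\sup_nf_n>\lambda\}\le\frac4\lambda\int f\,d\nu\qquad(\lambda>0).
\]
\end{thm}

\begin{proof}
The products $\pi_n=\prod_{j<n}(1-\eta_j)$ decrease to some $\pi\ge\frac34$. The functions $h_n=f_n/\pi_n$ satisfy $h_{n+1}\ge A_nh_n$. So $\E(h_n|\I)$ increases to an invariant function $h$, and $f=\pi h$. Monotone convergence gives the convergence of the integrals, and Lemma \ref{max} gives the maximal inequality. It suffices to prove that $h_n\to h$ almost everywhere, since the $L^1$ statement then follows from Scheff\'e's lemma.

\medskip\noindent{\bf Step One: $B_{M,n}\varphi\to\E(\varphi|\I)$ almost everywhere, for each $M$ and each $\varphi\in L^1$.}

This is clear for invariant $\varphi$. Let $\varphi=U_gu-u$ with $u$ bounded. For all large $n$ we have $g\in K_n$, and so by \eqref{absorb}
\[
\|B_{M,n+1}\varphi\|_2\le\|(A_nB_{M,n}-A_n)\varphi\|_2+\|A_n\varphi\|_2\le3\epsilon_n\|u\|_2 .
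\]
These bounds are summable, so $B_{M,n}\varphi\to0$ almost everywhere. Lemma \ref{max}, applied to $B_{M,n}|\varphi|$, shows that the functions with the asserted property form a closed subspace of $L^1$. Von Neumann's decomposition completes this step.

\medskip\noindent{\bf Step Two: the case $\int h<\infty$.}

Since $h_n\ge B_{M,n}h_M$ for $n\ge M$, Step One gives $\liminf_nh_n\ge\E(h_M|\I)$ for every $M$. Thus, whether or not $h$ is integrable,
\begin{equation}\label{liminf}
\liminf_nh_n\ge h .
\end{equation}
The functions $h_n'=h_n-B_{M,n}h_M$, $n\ge M$, are non-negative and satisfy $h_{n+1}'\ge A_nh_n'$. By Step One, $\limsup_nh_n\le h+\sup_nh_n'$. Lemma \ref{max} now yields
\[
\nu\{\limsup_nh_n>h+\lambda\}\le\frac3\lambda\Big(\int h-\int h_M\Big).
\]
The right side tends to $0$ as $M\to\infty$.

\medskip\noindent{\bf Step Three: the general case.}

For each $L\in\N$ the set $\{h\le L\}$ is invariant, so Step Two applies to the functions $h_n1_{\{h\le L\}}$. On $\{h=\infty\}$ use \eqref{liminf}.
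\end{proof}

We now return to sets. Let $E,F\in\mathcal F_G$. A \emph{packing} of $F$ by $E$ is a set $C\subseteq G$ such that the translates $Ec$, $c\in C$, are pairwise disjoint and contained in $F$. The \emph{weight} of a random packing $C$ is the function
\[
c\longmapsto\frac{|E|}{|F|}\,\Pr(c\in C).
\]

\begin{cor}\label{crit}
Suppose that for each $n$ there is a random packing of $F_{n+1}$ by $F_n$ of weight at least $(1-\eta_n)\alpha_n$. Then $(F_n)$ is a Kingman sequence, the limit is $\lim_n\E(d_{F_n}|\I)/|F_n|$, and every non-negative sup-additive family satisfies
\begin{equation}\label{weak}
\nu\Big\{\sup_n\frac{p_{F_n}}{|F_n|}>\lambda\Big\}\le\frac4\lambda\lim_{n\to\infty}\frac1{|F_n|}\int p_{F_n}\,d\nu\qquad(\lambda>0).
\end{equation}
\end{cor}

\begin{proof}
For each packing $C$ we have $p_{F_{n+1}}\ge\sum_{c\in C}U_cp_{F_n}$. Averaging over $C$ shows that $f_n=p_{F_n}/|F_n|$ satisfies the hypothesis of Theorem \ref{conv}. Apply this to the three families in \eqref{red}; the first two have integrable limits.
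\end{proof}

\section{The limit behaviour along left F\o lner sequences}\label{super}

In this section $G$ is amenable. An \emph{invariant random tiling} $\tau$ consists of shapes $T_1,\dots,T_r\in\mathcal F_G$ and random sets $C_1,\dots,C_r\subseteq G$. Their joint law is invariant under right translations, and the sets $T_ic$, $c\in C_i$, almost surely partition $G$. The numbers $q_i=|T_i|\,\Pr(e\in C_i)$ add up to $1$, and we discard shapes with $q_i=0$. Put
\[
d_\tau=\sum_iq_i\frac{d_{T_i}}{|T_i|},\qquad \Gamma(\D)=\operatorname*{ess\,inf}_\tau\E(d_\tau|\I).
\]

\begin{thm}\label{left}
There are invariant random tilings $\tau_n$, and a left F\o lner sequence $(F_k)$ listing their shapes with repetitions, such that for every MDS and every sub-additive family:
\begin{enumerate}
\item $d_{\tau_n}\to\Gamma(\D)$ almost everywhere, and in $L^1$ if $\Gamma(\D)$ is integrable;
\item for almost every $y$ there is a set $J\subseteq\N$ of density one such that
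\[
\lim_{J\ni k\to\infty}\frac{d_{F_k}(y)}{|F_k|}=\Gamma(\D)(y).
\]
\end{enumerate}
\end{thm}

For $E\in\mathcal F_G$, let the \emph{packing density} $\delta(E)$ be the supremum of $\Pr(e\in EC)$ over right-invariant random sets $C$ for which the translates $Ec$, $c\in C$, are disjoint. Tiles have packing density $1$.

\begin{prop}\label{obst}
Let $(F_n)$ be a left F\o lner sequence along which $d_{F_n}/|F_n|$ converges for every sub-additive family of constants. Then $\liminf_n\delta(F_n)>0$.
\end{prop}

We use the tiling theorem of Downarowicz, Huczek and Zhang \cite[Theorem 4.3]{DHZ}. It says that, for every finite $K$ and every $\epsilon>0$, the group $G$ can be partitioned into right translates of finitely many finite sets $T$ satisfying $|KT\Delta T|<\epsilon|T|$. The tilings with these shapes form a compact $G$-space, which carries an invariant measure. So there are invariant random tilings all of whose shapes are as left invariant as we wish.

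For $F\in\mathcal F_G$ put $F^\tau=\{c\in F:T_ic\subseteq F\text{ for all }i\}$. If $\{p_F\}$ is non-negative and sup-additive, then $p_F\ge\sum_i\sum_{c\in C_i\cap F^\tau}p_{T_ic}$. Averaging over the tiling gives
\begin{equation}\label{int}
p_F\ge\sum_{c\in F^\tau}U_cp_\tau .
\end{equation}

\begin{proof}[Proof of Theorem \ref{left}]
We choose $\tau_n$, with shapes $T_{n,i}$ and frequencies $q_{n,i}$, by induction. Given $\tau_n$, take the shapes $T$ of $\tau_{n+1}$ so invariant that
\[
|T^{\tau_n}|\ge(1-\eta_n)|T|,\qquad \|\delta_g*u_{T^{\tau_n}}-u_{T^{\tau_n}}\|_{\ell^1}\le\epsilon_n\quad(g\in K_n).
\]
Then put $\alpha_n=\sum_iq_{n+1,i}\,u_{(T_{n+1,i})^{\tau_n}}$. The sequence $(\alpha_n)$ is admissible. The shapes of $\tau_n$ are asymptotically left invariant, uniformly in $i$.

Let $\{p_F\}$ be non-negative and sup-additive. By \eqref{int}, $p_{\tau_{n+1}}\ge(1-\eta_n)A_np_{\tau_n}$. Theorem \ref{conv} gives
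\[
p_{\tau_n}\longrightarrow p_\infty:=\lim_n\E(p_{\tau_n}|\I).
\]
For any fixed $\tau$, \eqref{int} also gives $\E(p_{\tau_n}|\I)\ge(1-o(1))\E(p_\tau|\I)$. So $p_\infty$ is the essential supremum of the functions $\E(p_\tau|\I)$. Together with \eqref{red}, this proves (1).

For (2), we first claim that every bounded $f$ satisfies
\begin{equation}\label{conc}
\rho_n(f):=\sum_iq_{n,i}\,\big|A_{T_{n,i}}f-\E(f|\I)\big|\longrightarrow0
\end{equation}
almost everywhere. If $f'$ is in the dense subspace of von Neumann's decomposition, then $\rho_n(f')\to0$ uniformly. Applying (1) to the additive family generated by $|f-f'|$, we get $\limsup_n\rho_n(f)\le2\E(|f-f'|\,|\I)$. The integral of this bound can be made arbitrarily small, which proves the claim.

For fixed $y$, regard $X_n=p_T(y)/|T|$ as a random variable, where $T=T_{n,i}$ with probability $q_{n,i}$. For $m,L\in\N$ put $f=\min\{p_{\tau_m},L\}$. By \eqref{int},
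\[
X_n\ge A_Tf(y)-L\,\frac{|T\setminus T^{\tau_m}|}{|T|},
\]
and the last term tends to $0$ uniformly as $n\to\infty$. The supremum over $m$ and $L$ of $\E(f|\I)$ is $p_\infty$. So \eqref{conc} shows that, for almost every $y$,
\[
\Pr(X_n<a)\to0\qquad\text{for every }a<p_\infty(y).
\]
Also $X_n\ge0$, and its mean $p_{\tau_n}(y)$ tends to $p_\infty(y)$. It follows that $X_n\to p_\infty(y)$ in probability, whether this limit is finite or not. By \eqref{red}, for almost every $y$ and every neighbourhood $V$ of $\Gamma(\D)(y)$ in $[-\infty,\infty)$,
\begin{equation}\label{bad}
\sum\Big\{q_{n,i}:\ \frac{d_{T_{n,i}}(y)}{|T_{n,i}|}\notin V\Big\}\longrightarrow0 .
\end{equation}

Form a finite list, the $n$-th block, in which each $T_{n,i}$ occurs with proportion at most $2q_{n,i}$. Let $N_n$ be its length. Define $(F_k)$ by writing the $n$-th block $nN_{n+1}$ times, for $n=1,2,\dots$ in turn. This is a left F\o lner sequence. In any long initial segment the last incomplete block has negligible length. So by \eqref{bad} the set of $k$ with $d_{F_k}(y)/|F_k|\notin V$ has density zero. The usual diagonal argument over a countable base of neighbourhoods produces $J$.
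\end{proof}

\begin{proof}[Proof of Proposition \ref{obst}]
Fix $E$, and let $C_n$ be a packing of $F_n$ by $E$. If $g$ is uniform in $F_n$, then every weak limit of the random sets $C_ng^{-1}$ is right invariant. Also $\Pr(e\in EC_ng^{-1})=|EC_n|/|F_n|$. Hence $\limsup_n|EC_n|/|F_n|\le\delta(E)$.

Suppose that $\liminf_n\delta(F_n)=0$. Then there is a subsequence $(E_j)$ of $(F_n)$, with strictly increasing sizes, such that for $i<j$ every packing of $E_j$ by $E_i$ covers less than $4^{-i}|E_j|$ points. Let $-d_F$ be the largest number of points covered by disjoint subsets of $F$ of the form $E_jc$ with $j$ even. This is a sub-additive family of constants. For even $j$ we have $d_{E_j}=-|E_j|$, while for odd $j$ we have $d_{E_j}\ge-|E_j|/15$. This is a contradiction.
\end{proof}

\section{The main technical results}\label{techn}

\begin{thm}\label{all}
Every countably infinite group $G$ has an increasing Kingman sequence with union $G$ along which \eqref{weak} holds.
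\end{thm}

\begin{thm}\label{right}
Every countably infinite amenable group has a right F\o lner sequence which is a Kingman sequence and along which \eqref{weak} holds.
\end{thm}

Both proofs need spectrally invariant sets that are widely separated. Convolution powers are spectrally invariant, as is familiar from \cite{JRT}, but they are neither uniform nor separated. We correct this by sampling.

For a normal subgroup $N$, we say that a product of finite sets $S_1\cdots S_k$ is \emph{direct modulo $N$} if $(s_1,\dots,s_k)\mapsto s_1\cdots s_kN$ is injective on $S_1\times\dots\times S_k$. This includes the case $k=1$.

\begin{lem}\label{sample}
Let $N$ be a normal subgroup of infinite index in $G$. Let $S,K\in\mathcal F_G$, with $S$ direct modulo $N$, and let $\epsilon>0$. Then there are arbitrarily large sets $D\in\mathcal F_G$ such that $SD$ is direct modulo $N$ and $u_D$ is spectrally $(K,\epsilon)$-invariant.
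\end{lem}

\begin{proof}
We may assume $K=K^{-1}$. Put $\mu=\frac12(\delta_e+u_K)$ and $P=A_\mu$. In every MDS the operator $P$ is self-adjoint, $0\le P\le I$, and
\[
\langle(I-P)f,f\rangle=\frac1{4|K|}\sum_{g\in K}\|U_gf-f\|_2^2 .
\]
Since $(1-x)x^{2t}\le1/(2t)$ on $[0,1]$, we get $\|(U_g-I)P^t\|^2\le2|K|/t$ for $g\in K$. Taking adjoints gives the same bound for $\|P^t(U_g-I)\|^2$.

Choose $r$ and $t$ with $4/r+2|K|/t\le\epsilon^2/2$; here $r$ can be arbitrarily large. Let $X$ be a set of $2r^2|S|^2$ elements in distinct cosets of $N$, and put $\beta=\mu^{*t}*u_X$. Each coset of $N$ has $\beta$-measure at most $1/|X|$.

Let $b=(b_1,\dots,b_r)$ be independent samples from $\beta$, and put $A_b=\frac1r\sum_iU_{b_i}$. For $f\in L^2$, $g\in K$ and $h=U_gf-f$, expanding the square gives
\begin{equation}\label{var}
\E_b\|A_bh\|_2^2\le\frac1r\|h\|_2^2+\|A_\beta h\|_2^2\le\frac{\epsilon^2}2\|f\|_2^2 .
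\end{equation}
Call $b$ \emph{separated} if the cosets $sb_iN$, for $s\in S$ and $i\le r$, are all distinct. A coincidence requires $b_i\in S^{-1}Sb_jN$ for some $i\ne j$. So $b$ is separated with probability at least $1-r^2|S|^2/|X|=\frac12$.

The weights of $\beta$ are rational. Hence the law of $b$, conditioned on being separated, is the uniform distribution on a finite list $b^1,\dots,b^\ell$ of separated tuples, possibly with repetitions. This list does not depend on the MDS, and \eqref{var} gives
\[
\frac1\ell\sum_j\|A_{b^j}h\|_2^2\le\epsilon^2\|f\|_2^2 .
\]

As $G/N$ is infinite, we can choose $x_1,\dots,x_\ell$ in turn so that the sets $S\{b_1^j,\dots,b_r^j\}x_jN$ are pairwise disjoint. Put $D=\{b_i^jx_j:i\le r,\ j\le\ell\}$. Then $|D|=r\ell$, the product $SD$ is direct modulo $N$, and $A_D=\frac1\ell\sum_jU_{x_j}A_{b^j}$. Therefore
\[
\|A_Dh\|_2\le\frac1\ell\sum_j\|A_{b^j}h\|_2\le\epsilon\|f\|_2 .\qedhere
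\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Start with $F_1=\{e\}$. Given $F_n$, apply Lemma \ref{sample} with $N=\{e\}$, $S=F_n$, $K=K_n$ and $\epsilon=\epsilon_n$, to obtain a set $D_n$ with $|D_n|\ge2/\eta_n$. Put
\[
\alpha_n=u_{D_n},\qquad F_{n+1}=F_nD_n\cup F_n\cup\{g_n\}.
\]
Then $(\alpha_n)$ is admissible, and $D_n$ is a packing of $F_{n+1}$ by $F_n$. Its weight is at least $\frac{|D_n|}{|D_n|+2}\alpha_n\ge(1-\eta_n)\alpha_n$. Corollary \ref{crit} applies.
\end{proof}

\begin{rem}\label{exact}
If we do not ask the sets to increase or to exhaust $G$, we can take $F_{n+1}=F_nD_n$. The limit is then $\inf_n\E(d_{F_n}|\I)/|F_n|$, as in Kingman's theorem.
\end{rem}

To make $F_{n+1}$ right invariant we shall multiply by a right F\o lner set, after a conjugation that prevents overlaps. Finite conjugacy classes obstruct this, so we first collect them in a subgroup that can be tiled directly.

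Call a normal subgroup $Z$ of $G$ \emph{well tiled} if, for all finite $K\subseteq Z$ and $L\subseteq G$ and all $\epsilon>0$, there is a tile $R$ of $Z$ with
\[
|kR\Delta R|\le\epsilon|R|\quad(k\in K),\qquad |gRg^{-1}\Delta R|\le\epsilon|R|\quad(g\in L).
\]
The extension step in the next proof follows Weiss \cite{W}, with control of conjugation added.

\begin{lem}\label{well}
There is a well tiled normal subgroup $Z$ such that every non-trivial element of $G/Z$ has an infinite conjugacy class.
\end{lem}

\begin{proof}
The trivial subgroup is well tiled. A tile of a subgroup tiles every larger group, so the union of a chain of well tiled subgroups is well tiled. By Zorn's lemma there is a maximal well tiled subgroup $Z$.

Suppose that $G/Z$ has a non-trivial finite conjugacy class. This class generates a finitely generated normal subgroup $H_0$ whose centralizer has finite index in $G/Z$. In particular, the centre of $H_0$ has finite index in $H_0$ and is finitely generated. If $H_0$ is finite, put $H=H_0$. Otherwise a suitable power of the centre of $H_0$ is a normal subgroup $H\cong\Z^d$ of $G/Z$, with $d\ge1$, on which conjugation acts through a finite group.

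In both cases $H$ is well tiled in $G/Z$. In the first case, use $H$ itself as the tile. In the second, choose a conjugation invariant Euclidean norm on $\R^d$, and let $V$ be the Voronoi cell of $0$ for the lattice $\Z^d$. Let $R_m$ consist of one element of least norm from each coset of $m\Z^d$. This tile has $m^d$ elements, lies in $mV$, and contains every lattice point in the interior of $mV$. Since $V$ is a conjugation invariant convex polytope, a fixed translation or conjugation changes $R_m$ by $O(m^{d-1})$ points.

Let $\widetilde H$ be the preimage of $H$ in $G$, and let $K\subseteq\widetilde H$ and $L\subseteq G$ be finite. Lift a sufficiently invariant tile of $H$ bijectively to a set $Q\subseteq\widetilde H$. For each $k\in K$, all but $\epsilon|Q|$ of the elements $q\in Q$ satisfy $kq=q'z$ with $q'\in Q$ and $z\in Z$. The same is true of $gqg^{-1}$ for each $g\in L$. Choose a tile $R$ of $Z$ that is $\epsilon$-invariant under left multiplication by the finitely many $z$ arising here, and under conjugation by $L$. Then $QR$ tiles $QZ$, and so tiles $\widetilde H$. From
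\[
kqR=q'zR,\qquad g(qR)g^{-1}=q'z(gRg^{-1})
\]
we see that each of $kQR$ and $gQRg^{-1}$ has at most $3\epsilon|QR|$ points outside $QR$. So $\widetilde H$ is well tiled, which contradicts the maximality of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{right}]
Take $Z$ as in Lemma \ref{well}. Then $G/Z$ is trivial or infinite. We construct sets $F_n=S_nR_n$, where $S_n$ is direct modulo $Z$ and $R_n$ is a tile of $Z$, starting with $S_1=R_1=\{e\}$. Suppose that $F_n=SR$ and $\alpha_1,\dots,\alpha_{n-1}$ have been chosen.

\medskip\noindent{\bf Step One: the choice in the quotient.}

If $Z=G$, put $D=\Phi=\{e\}$ and $x=e$. Otherwise use Lemma \ref{sample} to find $D$ such that $SD$ is direct modulo $Z$ and $u_D$ is spectrally $(K_n,\epsilon_n)$-invariant. Since $G/Z$ is amenable, there is a finite set $\Phi$, direct modulo $Z$, with the following property. For each $k\in\{g_1,\dots,g_n\}$, all but $|\Phi|/n$ of the elements $\varphi\in\Phi$ satisfy
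\begin{equation}\label{coc}
\varphi k=\varphi'z,\qquad\varphi'\in\Phi,\ z\in Z .
\end{equation}
This property also holds when $Z=G$.

When $Z\ne G$, we choose $x$ so that $SDx\Phi$ is direct modulo $Z$. For this it suffices that
\[
x\varphi_1\varphi_2^{-1}x^{-1}\notin(SD)^{-1}(SD)Z\qquad\text{for all }\varphi_1\ne\varphi_2\text{ in }\Phi .
\]
In $G/Z$, the elements $x$ violating this lie in finitely many cosets of centralizers of non-trivial elements. These centralizers have infinite index. By B.~H.~Neumann's lemma \cite{N}, finitely many cosets of subgroups of infinite index cannot cover a group. So $x$ exists.

In both cases put $W=Dx\Phi$ and $S_{n+1}=SW$.

\medskip\noindent{\bf Step Two: the choice in $Z$.}

For a tile $R'$ of $Z$ put
\[
R^\circ=\{r\in R':w^{-1}Rwr\subseteq R'\text{ for all }w\in W\}.
\]
Since $Z$ is well tiled, we can choose $R'$ so that:
\begin{enumerate}
\item[(a)] $|R^\circ|\ge(1-\eta_n)|R'|$;
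\item[(b)] $|z(k^{-1}R'k)\setminus R'|\le|R'|/n$ for the finitely many pairs $(k,z)$ in \eqref{coc};
\item[(c)] if $Z=G$, then $\|\delta_g*u_{R^\circ}-u_{R^\circ}\|_{\ell^1}\le\epsilon_n$ for $g\in K_n$.
\end{enumerate}
Set $R_{n+1}=R'$, $F_{n+1}=SWR'$ and $\alpha_n=u_{WR^\circ}$. Then $\alpha_n=u_D*u_{x\Phi R^\circ}$ is spectrally $(K_n,\epsilon_n)$-invariant. This follows from the choice of $D$ if $Z\neq G$, and from (c) if $Z=G$.

If \eqref{coc} holds, then $\varphi R'k=\varphi'z(k^{-1}R'k)$. So by (b),
\[
|F_{n+1}k\setminus F_{n+1}|\le\tfrac2n|F_{n+1}|\qquad(k\in\{g_1,\dots,g_n\}).
\]
Thus the resulting sequence is right F\o lner.

\medskip\noindent{\bf Step Three: the packing.}

The group $Z$ is amenable and $R$ tiles it. So there is a random set $C\subseteq Z$, invariant under right translations by $Z$, such that the sets $Rc$, $c\in C$, partition $Z$. We have $\Pr(z\in C)=1/|R|$ for each $z\in Z$. Put
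\[
C'=\{wr:\ w\in W,\ r\in R^\circ,\ wrw^{-1}\in C\}.
\]
For $wr\in C'$,
\[
F_nwr=Sw\,(w^{-1}Rw)\,r\subseteq SwR'\subseteq F_{n+1}.
\]
Translates with different $w$ meet different cosets of $Z$, because $SW$ is direct modulo $Z$. For fixed $w$, the translates are the sets $S(Rc)w$ with $c=wrw^{-1}\in C$. These are disjoint, because the sets $Rc\subseteq Z$ are disjoint and $S$ is direct modulo $Z$.

So $C'$ is a random packing of $F_{n+1}$ by $F_n$. Its weight at each point of $WR^\circ$ is
\[
\frac{|S||R|}{|S||W||R'|}\cdot\frac1{|R|}=\frac1{|W||R'|}.
\]
By (a), the weight is at least $(1-\eta_n)\alpha_n$. Corollary \ref{crit} completes the proof.
\end{proof}

\section{Direct applications of the main technical results}\label{appli}

\subsection{Bi-invariant families}
Following \cite{DGZ}, a family is \emph{bi-invariant} if also $d_{gF}=d_{Fg}$ for all $F$ and $g$. For such families the limit superior is identified in \cite[Theorem 4.1]{DGZ}, provided that $G$ has a tiling F\o lner sequence. We obtain a limit, with no tiling assumption.

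\begin{cor}
Every countably infinite amenable group has a left F\o lner sequence $(E_n)$ such that, for every MDS and every bi-invariant sub-additive family, $d_{E_n}/|E_n|$ converges almost everywhere to an invariant function.
\end{cor}

\begin{proof}
Let $E_n=F_n^{-1}$, with $(F_n)$ from Theorem \ref{right}. We may pass to the factor generated by the functions $d_F$. Bi-invariance gives
\[
d_{Fab}=d_{bFa}=U_ad_{bF}=U_ad_{Fb}=d_{Fba}\qquad(a,b\in G),
\]
so commutators act trivially on this factor. Hence $g\cdot y=g^{-1}y$ defines a second action on it, with the same invariant sets. The family $\tilde d_F=d_{F^{-1}}$ is sub-additive. It is invariant for the second action, since $\tilde d_{Fg}(y)=d_{g^{-1}F^{-1}}(y)=\tilde d_F(g^{-1}y)$. Apply Theorem \ref{right} to $\{\tilde d_F\}$.
\end{proof}

\subsection{Groups with a tiling F\o lner sequence}
Suppose that $G$ has a left F\o lner sequence of tiles. In the proof of Theorem \ref{left} each $\tau_n$ can then be taken to have a single shape $T_n$ from this sequence. Part (1) shows that $(T_n)$ is a Kingman sequence. Its limit is
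\[
\Gamma(\D)=\inf_{T\text{ a tile}}\frac{\E(d_T|\I)}{|T|},
\]
because every tile gives an invariant random tiling. So $\Gamma(\D)$ extends the limit found in \cite{DGZ} to all amenable groups.

\subsection{Products of matrices}
The authors of \cite{DGZ} point to multiplicative ergodic theory as a further goal. Theorem \ref{conv} gives the existence of Lyapunov exponents, in the sense of Furstenberg and Kesten \cite{FK}, over an arbitrary group.

Take $F_1=\{e\}$ and $F_{n+1}=F_nD_n$ as in Remark \ref{exact}, and fix an ordering of each $D_n$. Let $M:Y\to GL_k(\R)$ be measurable, with $\log\|M^{\pm1}\|$ integrable. Put $M_1=M$, and let $M_{n+1}(y)$ be the ordered product of the matrices $M_n(cy)$, $c\in D_n$. Thus $M_n(y)$ is the product of the matrices $M(gy)$, $g\in F_n$, in an order that depends only on $G$.

\begin{cor}
For each $j\le k$, the $j$-th singular value $s_j$ has the property that $|F_n|^{-1}\log s_j(M_n(y))$ converges almost everywhere to a finite invariant function.
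\end{cor}

\begin{proof}
The functions $f_n=A_{F_n}\log\|M\|-|F_n|^{-1}\log\|M_n\|$ are non-negative and satisfy $f_{n+1}\ge A_nf_n$. They are bounded above by $A_{F_n}(\log\|M\|+\log\|M^{-1}\|)$, so their integrals are bounded. Theorem \ref{conv} and the additive case of Remark \ref{exact} give the result for $j=1$. Apply this to the exterior powers of $M$ and take differences.
\end{proof}

\end{document}
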